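# Deeply virtual Compton scattering at small x beyond the leading order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the impact factor of small-$x$ deeply virtual Compton scattering in the next-to-leading order, for all photon polarizations and any ratio $t/Q^2$, and obtain the photon–pomeron vertex in closed form. We also sum the leading logarithms in the nucleon amplitude to all orders.

PACS numbers: 12.38.Bx, 13.60.Fz.

## I. Introduction

Deeply virtual Compton scattering (DVCS) at small $x=Q^2/s$ probes the BFKL pomeron [2,3] away from the forward direction. Balitsky and Kuchina [1] argued that for

$$s\gg Q^2\gg -t\gg m^2 \tag{1}$$

the pomeron couples to the nucleon through the Dirac form factors. They calculated the first three terms of the leading logarithmic approximation (LLA), at leading power in $t/Q^2$.

More is known about the photon end of the ladder. The leading-order impact factor was projected on the BFKL eigenfunctions for real photons in Ref. [4]. For transverse virtual photons this was done in Ref. [5] (conformal spin $n=0$) and Ref. [6] ($n=\pm2$). The leading-order dipole amplitudes are given in Ref. [7].

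In the next-to-leading order (NLO), the impact factor is known for inclusive deep inelastic scattering (DIS) [8,9]. The work closest to ours is that of Balitsky and Chirilli [10]. They expanded two currents in Wilson lines in position space and went to momentum space in the forward case. To our knowledge, the NLO amplitude for $\gamma^*\to\gamma$ has not been given.

In this paper we obtain three results.

1. The NLO DVCS amplitude for all polarizations and any $t/Q^2$, including multiple scattering: Eqs. (7) and (15).
2. The NLO photon–pomeron vertex in closed form: Eqs. (24) and (28). It contains a term proportional to $C_F$ that is absent from Ref. [10] and is required by collinear factorization.
3. The nucleon amplitude of Ref. [1] to all orders in the LLA and all powers of $t/Q^2$, including the longitudinal photon: Eqs. (30)–(33). This also corrects several coefficients of Ref. [1].

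The method is to map the photon wave function onto the decay amplitude of a timelike photon. The map is known from conformal Regge theory [12] and from the correspondence between small-$x$ evolution and $e^+e^-$ annihilation [13]. Here we apply it to the hard part of the amplitude. Quarks are massless throughout.

## II. Photon impact factor in the lowest order

We define

$$V^{AB}=\frac{1}{\pi}\,e^A_\nu e^B_\mu\int d^4x\,e^{iq'x}\langle p'|T\{j^\mu(x)j^\nu(0)\}|p\rangle . \tag{2}$$

In the LLA this is the imaginary part of the Compton amplitude divided by $\pi$, as in Ref. [1]. The photon has a large component $q^+$, and $r=(q-q')_\perp$, so that $t=-r^2$. The labels $A,B=1,2$ denote transverse polarizations in the light-cone gauge. The longitudinal polarization $A=3$ is $e^3_\mu dx^\mu=(Q/q^+)dx^+$, up to a gauge transformation. A bar over a fraction or over $\gamma$ means one minus it; over a complex coordinate it means conjugation.

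At high energy the target is a shock wave at $x^+=0$. A parton crossing it at the transverse point $x_i$ acquires a Wilson line $U_i$ [14]. We write $N_{ij}=1-\langle{\rm tr}\,U_iU_j^\dagger\rangle/N_c$.

Consider the conformal transformation

$$w^+=-\frac1{x^+},\qquad w^-=x^--\frac{x_\perp^2}{2x^+},\qquad w_\perp=-\frac{x_\perp}{x^+}. \tag{3}$$

It takes the region $x^+<0$ to $w^+>0$ and the shock wave to $w^+=\infty$. A free wave that focuses on $x_i$ at $x^+=0$ has the phase

$$k_i^+\Big[x^--\frac{(x_\perp-x_i)^2}{2x^+}\Big]=p_i\cdot w,\qquad (p_i^+,p_i^-,p_{i\perp})=k_i^+\big(1,\tfrac12x_i^2,x_i\big). \tag{4}$$

It therefore becomes a plane wave with lightlike momentum $p_i$.

Tree diagrams of massless QCD are conformally invariant. In light-front perturbation theory no vertex precedes the current, so the restriction $w^+>0$ applies only to the position of the current. Hence every tree-level Fock component of the photon equals a decay amplitude $\langle p_1\dots p_n|j_\mu|0\rangle$, multiplied by the Fourier transform of the photon field over $w^+>0$.

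Let $z_i=k_i^+/q^+$ and $P=\sum p_i$. Then $P_\perp=q^+b$ and $P^2=(q^+u)^2$, where

$$b=\sum z_ix_i,\qquad u^2=\sum z_i(x_i-b)^2 .$$

In the rest frame of $P$ we take as axes the light-cone polarization vectors $E_{1,2}$ of $P$ and its longitudinal vector $E_3$. Parton $i$ has energy fraction $y_i=2p_i\cdot P/P^2$ and direction $n_i$, with

$$f_i\equiv\frac{u^2}{u^2+(x_i-b)^2},\qquad y_i=\frac{z_i}{f_i},\qquad n_{i\perp}=\frac{2f_i(x_i-b)}{u},\qquad n_i^3=2f_i-1 . \tag{5}$$

It follows that $a_{ij}\equiv(1-n_i\cdot n_j)/2=f_if_jx_{ij}^2/u^2$.

Next we transform the photon field $\mathscr A$. For $q_\perp=0$ its phase is $qx=q^+(w^--w_\perp^2/2w^+)+Q^2/(2q^+w^+)$. The Gaussian integral over $w_\perp$ gives $2\pi iw^+/q^+$ and sets $w_\perp=bw^+$ in the polarization vector. The transverse polarizations then become $E_A\cdot dw/w^+$, and the longitudinal one becomes $Q\,dw^+/[q^+(w^+)^2]$. The integral over $w^+$ is a Macdonald function. Restoring $q_\perp$ by a transverse boost and dropping terms proportional to $P^\mu$, we get

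$$\int_{w^+>0}\!d^4w\,e^{iPw}\mathscr A^\mu=-\frac{8\pi^2\delta(P^+-q^+)}{P^2}\,e^{iq_\perp b}\,\phi_A(Qu)\,E_A^\mu , \tag{6}$$

where $\phi_{1,2}(Qu)=QuK_1(Qu)$ and $\phi_3(Qu)=iQuK_0(Qu)$.

For the real outgoing photon $\phi_B=1$. The overlap of the two wave functions is therefore

$$V^{AB}=\frac{sN_c\sum e_q^2}{2\pi^3}\int d^2b\,e^{irb}\int_0^\infty\frac{du}{u}\,\phi_A(Qu)\,\mathcal N^{AB}(b,u). \tag{7}$$

Here $\mathcal N^{AB}$ is the decay tensor of a timelike photon, weighted with the scattering amplitude of its decay products. For a virtual outgoing photon one inserts $\phi_B^*(Q'u)$.

In the lowest order the quark and antiquark are back to back, so

$$\mathcal N^{AB}=\int\frac{d\Omega_1}{4\pi}\,\Pi^{AB}(n_1)\,N_{1\bar1},\qquad \Pi^{AB}(n)=\delta^{AB}-n^An^B . \tag{8}$$

The label $\bar1$ denotes the point with direction $-n_1$. Since

$$d^2b\,\frac{du}{u}\frac{d\Omega_1}{4\pi}=\frac{dz\,d^2x_1d^2x_2}{2\pi x_{12}^2},$$

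Eq. (8) is the usual dipole formula. This fixes the constant in Eq. (7).

## III. Photon impact factor in the next-to-leading order

The $q\bar qg$ component is a tree amplitude, so Eq. (7) applies to it. The matrix element of $e^+e^-\to q\bar qg$ [15], normalized as in Eq. (8), gives

$$\frac{\alpha_sC_F}{2\pi}\int dy_1dy_2\,dO\;\frac{y_1^2\Pi^{AB}(n_1)+y_2^2\Pi^{AB}(n_2)}{(1-y_1)(1-y_2)}\,N_{123}. \tag{9}$$

Parton 3 is the gluon, $dO$ is the average over orientations of the event, and

$$N_{123}=1-\frac{1}{2N_cC_F}\Big\langle{\rm tr}\,U_1U_3^\dagger\;{\rm tr}\,U_3U_2^\dagger-\frac1{N_c}{\rm tr}\,U_1U_2^\dagger\Big\rangle .$$

The tensor has no antisymmetric part, because the tree-level trace is real. In light-front variables the measure is

$$d^2b\,\frac{du}{u}\,\frac{dy_1dy_2\,dO}{(1-y_1)(1-y_2)}=\frac{dz_1dz_3}{z_3}\,\frac{d^2x_1d^2x_2d^2x_3}{2\pi^2x_{13}^2x_{23}^2}. \tag{10}$$

With $y_i^2\Pi^{33}(n_i)=4z_i^2(x_i-b)^2/u^2$, the diagonal elements of Eq. (9) reproduce the real-emission terms of DIS, Eqs. (8) and (9) of Ref. [9], after symmetrization in $1\leftrightarrow2$. DVCS needs the off-diagonal elements as well.

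Both terms in Eq. (9) contribute equally once $N_{12}$ and $N_{123}$ are symmetrized in $1\leftrightarrow2$, which we assume from now on. Gluons with $z_3<\sigma$ are assigned to the target, and powers of $\sigma$ are dropped.

For the virtual correction we do not assume conformal invariance. We use the result of Ref. [8]: in the $(z,x_{12})$ representation, the one-loop $q\bar q$ wave function is the Born one times a factor independent of $Q$ and of all helicities. The collinear regions $|x_{13}|<\delta$ and $|x_{23}|<\delta$ of the real emission factorize in the same way.

Together these contributions multiply Eq. (8) by $1+\alpha_sC_FC_\delta/\pi$, with the same $C_\delta$ for every $A$, $B$, $Q$ and $Q'$. We may thus read $C_\delta$ from DIS. Equations (5)–(9) of Ref. [9] give, with $\varrho=\delta^2/x_{12}^2$,

$$C_\delta=\Big(\ln\frac{z\bar z}{\sigma^2}-\frac32\Big)\ln\varrho+\frac12\ln^2\frac z{\bar z}-\frac{\pi^2}6+\frac52 . \tag{11}$$

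To remove $\delta$, we subtract $N_{1\bar1}$ from $N_{123}$ and add it back. Put $y=y_3$ and $a=a_{13}$. Momentum conservation gives

$$y_1=\frac{1-y}{1-ya},\qquad \frac{dy_1dy_2}{(1-y_1)(1-y_2)}=\frac{dy}y\frac{da}{a\bar a},\qquad \int_{\sigma/f_3}^1\frac{dy}y\,y_1^2=\ln\frac{f_3}\sigma+g, \tag{12}$$

where

$$g=\frac{1-a^2}{a^2}\ln\bar a+\frac{\bar a}a,\qquad \int_\varepsilon^1\frac{da}{a\bar a}\,g=\frac32\ln\varepsilon-\frac74+O(\varepsilon). \tag{13}$$

The collinear cuts become $a>\varrho z/\bar z$ and $\bar a>(1-y)^2\varrho\bar z/z$. The factor $(1-y)^2$ contributes $-2\int_0^1dy\,\ln(1-y)/y=\pi^2/3$. The average of $\ln f_3$ over the azimuth around $n_1$ is $\ln\max(z\bar a,\bar za)$. Therefore

$$\int\frac{da}{a\bar a}\Big\langle\ln\frac{f_3}{\sigma}\Big\rangle=-\ln\frac{z\bar z}{\sigma^2}\ln\varrho-\frac{\pi^2}6-\frac12\ln^2\frac z{\bar z}.$$

The term added back is then $\alpha_sC_FJ/\pi$ times the Born term, where, after symmetrization in $z\leftrightarrow\bar z$,

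$$J=-\Big(\ln\frac{z\bar z}{\sigma^2}-\frac32\Big)\ln\varrho-\frac12\ln^2\frac z{\bar z}+\frac{\pi^2}6-\frac74 . \tag{14}$$

Thus $C_\delta+J=3/4$, and our result is

$$\boxed{\begin{aligned}\mathcal N^{AB}=\int\frac{d\Omega_1}{4\pi}\,\Pi^{AB}(n_1)\Bigg\{&\Big(1+\frac{3\alpha_sC_F}{4\pi}\Big)N_{1\bar1}\\&+\frac{\alpha_sC_F}{\pi}\int\frac{d\Omega_3}{4\pi a\bar a}\int_{\sigma/f_3}^1\frac{dy}y\Big(\frac{1-y}{1-ya}\Big)^2\big[N_{123}-N_{1\bar1}\big]\Bigg\}.\end{aligned}} \tag{15}$$

The antiquark direction is that of $-y_1n_1-yn_3$, and Eq. (5) converts directions to transverse points.

Equation (15) has three immediate properties.

- The square bracket vanishes in both collinear limits. The coefficient of $\ln(1/\sigma)$ is the dipole evolution kernel [14], so the $\sigma$ dependence cancels against that of the target.
- $\mathcal N^{AB}$ does not depend on the virtualities. The real-photon limit therefore produces no collinear logarithm.
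- The constant $3\alpha_sC_F/4\pi$ is the known correction to the total $e^+e^-$ cross section. We did not impose this value, so it checks Eqs. (9)–(14).

## IV. The photon–pomeron vertex

For single pomeron exchange we expand $N$ in the eigenfunctions [3]

$$E_{n\nu}=\Big(\frac{x_{12}}{x_{10}x_{20}}\Big)^{\gamma+n/2}\Big(\frac{\bar x_{12}}{\bar x_{10}\bar x_{20}}\Big)^{\gamma-n/2},\qquad\gamma=\tfrac12+i\nu , \tag{16}$$

where the coordinates are complex. We use the notation $\lambda=\gamma\bar\gamma$ and

$$\chi_n=2\psi(1)-\psi(\gamma+\tfrac n2)-\psi(\bar\gamma+\tfrac n2),\qquad S_n=\psi'(\gamma+\tfrac n2)+\psi'(\bar\gamma+\tfrac n2).$$

Let $R=x_0-b$ and $D=u^2+|R|^2$. Let $\hat m$ be the direction (5) of the point $x_0$.

Rotations in the rest frame of $P$ act on the $x_i$ as Möbius transformations, so it suffices to evaluate Eq. (8) at $R=0$. There $E_{n\nu}=(u^2z\bar z)^{-\gamma}e^{-in\varphi}$, with $\varphi$ the azimuth of $n_1$. A rank-two tensor that is even under $1\leftrightarrow2$ couples only to $n=0,\pm2$. With $B_\gamma=\Gamma^2(2-\gamma)/\Gamma(4-2\gamma)$ we find

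$$\mathcal N_0^{AB}=\frac{2B_\gamma}{\bar\gamma}\Big(\frac uD\Big)^{2\gamma}\big[(2-\gamma)\delta^{AB}-\gamma\hat m^A\hat m^B\big],\qquad \mathcal N_2^{AB}=-B_\gamma\Big(\frac uD\Big)^{2\gamma-2}\partial_R\hat m^A\,\partial_R\hat m^B. \tag{17}$$

At NLO the factor $f_3$ in the cutoff breaks this symmetry. The symmetry is restored by the composite dipole of Ref. [10],

$$N^c_{12}=N_{12}+\frac{\alpha_sN_c}{4\pi^2}\int d^2x_3\,\frac{x_{12}^2}{x_{13}^2x_{23}^2}\,\ln\frac{x_{12}^2}{\mu^2x_{13}^2x_{23}^2}\;(N_{13}+N_{23}-N_{12}). \tag{18}$$

Indeed, for a soft gluon $x_{12}^2/(x_{13}^2x_{23}^2)=f_3^2/(u^2a\bar a)$. Using $N^c$ therefore replaces $\ln(f_3/\sigma)$ by $\ell+\frac12\ln a\bar a$, where $\ell=\ln(u\mu/\sigma)$.

Only three numbers remain to be found for each $\nu$. They are the corrections to the trace of $\mathcal N_0$, to its $\hat m\hat m$ component, and to $\mathcal N_2$. We call these the three channels.

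After linearization,

$$C_F(N_{123}-N_{1\bar1})=C_F(N_{12}-N_{1\bar1})+\tfrac12N_c(N_{13}+N_{23}-N_{12}).$$

Each term depends on one pair of partons, so we integrate over energies at fixed angle $a$ of that pair. Put $\xi=\bar a/a$, $\Lambda=-\ln\bar a$ and $k=(1+\xi)(1-\xi\Lambda)$. With the measure $d\xi/\xi$, the weights are

$$\begin{aligned}(13):&\quad(\ell+g)\,\Pi(n_1),\\ (23):&\quad(\ell+g)\,\Pi(n_2)+\tfrac12\Pi(n_3)+2k\,\Sigma(n_2,n_3),\\ (12):&\quad(\Lambda-g-\tfrac32)\,\Pi(n_1),\end{aligned} \tag{19}$$

where $\Sigma^{AB}(n,n')=n\cdot n'\,\delta^{AB}-\frac12(n^An'^B+n'^An^B)$. The second line uses $y_1n_1=-y_2n_2-y_3n_3$ and $\int_0^1 dy\,y_2=k$. The third uses the measure $da\,dy_1/[\bar a(1-y_1a)]$.

In each channel, let $\mathcal A(\xi)$ and $\mathcal C(\xi)$ be the orientation averages of $\Pi E_{n\nu}$ and $\Sigma E_{n\nu}$, divided by the Born value. The channel is then multiplied by

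$$1+\frac{\alpha_s}\pi\Big[C_F\big(\tfrac34+X_q\big)+\tfrac12N_c(X_g-X_q)\Big],$$

where

$$\begin{aligned}X_q&=\int\frac{d\xi}\xi\,(\Lambda-g-\tfrac32)(\mathcal A-1),\\ X_g&=\int\frac{d\xi}\xi\Big[(2\ell+\ln a\bar a)(\mathcal A-a)+(2g+\tfrac12)\mathcal A+2k\,\mathcal C+\tfrac32a\Big]+\frac{\pi^2}3-\frac34 .\end{aligned} \tag{20}$$

The constant in $X_g$ has two sources. The subtraction term gives $7/4$, by Eq. (13). In addition, a collinear cut $a_{13}>\varepsilon$ means $\bar a_{23}>(1-y)^2\varepsilon$, which gives $-2\int_0^1 dy\,(1-y)^2\ln(1-y)/y=\pi^2/3-5/2$.

To find $\mathcal A$ and $\mathcal C$, project the sphere stereographically from $\hat m$. The pair sits at the points $\rho$ and $(1+\omega\rho)/(\omega-\rho)$. Here $\rho$ is real with measure $d\rho^2/(1+\rho^2)^2$, and $\omega$ has modulus $\sqrt\xi$ and uniform phase. The eigenfunction is proportional to $(1+\rho^2)^{2\gamma}(\rho-\omega)^{-\gamma-n/2}(\rho-\bar\omega)^{-\gamma+n/2}$.

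After a Mellin transformation in $\xi$, the $\omega$ integral is the two-dimensional chain integral and the $\rho$ integral is a beta function. With $F={}_2F_1(\gamma,\bar\gamma;1;-\xi)$ and $\theta=\xi\partial_\xi$, the results are

$$\begin{array}{lll}\text{trace:}&\mathcal A=F,&(1+\xi)\,\mathcal C=(\xi-1)F,\\ \hat m\hat m:&\mathcal A=F-\theta^2F/\bar\gamma^2,&(1+\xi)\,\mathcal C=-F+\xi F/\bar\gamma+(1+\xi)\theta F/\bar\gamma^2,\\ n=2:&\mathcal A=F+\theta(\theta+1)F/\lambda,\quad&(1+\xi)\,\mathcal C=-F.\end{array} \tag{21}$$

Integration by parts reduces Eq. (20) to the following integrals over $0<\xi<\infty$:

$$\begin{gathered}\int d\xi\,\xi^{\beta-1}F=\frac{\Gamma(\beta)\Gamma(\gamma-\beta)\Gamma(\bar\gamma-\beta)}{\Gamma(1-\beta)\Gamma(\gamma)\Gamma(\bar\gamma)}=\frac1\beta+\chi_0+\frac\beta2(\chi_0^2+S_0)+\dots,\\ \int d\xi\,\Lambda F=\frac1\lambda,\qquad\int d\xi\,[(1+2\xi)\Lambda-2]F=\frac1{\lambda+2},\qquad\int\frac{d\xi}\xi\,\Lambda(F-a)=\frac{S_0-\chi_0^2}2 .\end{gathered} \tag{22}$$

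The second and third follow from the Legendre equation $\partial_\xi[\xi(1+\xi)\partial_\xi F]=-\lambda F$. The last follows from the first and Barnes' second lemma.

In every channel $\int(\mathcal A-a)\,d\xi/\xi=\chi_n$. Define also

$$Z=\int\frac{d\xi}\xi[(\Lambda-g)\mathcal A-\Lambda a],\qquad Y=\int\frac{d\xi}\xi\ln\xi\,(\mathcal A-a),\qquad K=\int\frac{d\xi}\xi(k\,\mathcal C+a).$$

Then

$$X_q=Z-\tfrac32\chi_n-\tfrac74-\tfrac{\pi^2}6,\qquad X_g=(2\ell+\tfrac12)\chi_n-2Z-Y+2K+\tfrac{\pi^2}3-\tfrac34 .$$

For the trace and for $n=2$ we obtain

$$\begin{gathered}Z=\tfrac12(S_n-\chi_n^2)+\delta_{n0}\Big[\frac3{2\lambda}+\frac1{2(\lambda+2)}\Big],\qquad Y=\tfrac12(S_n+\chi_n^2)-\frac{\pi^2}6,\\ K=-\chi_n+\delta_{n0}\Big[\frac3{2\lambda}-\frac1{2(\lambda+2)}\Big].\end{gathered} \tag{23}$$

In the $\hat m\hat m$ channel, $(Z,Y,K)$ exceed their trace values by $\frac\gamma{\bar\gamma}\big(\frac1{\lambda+2},-\frac1\lambda,-\frac1{\lambda+2}\big)$.

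Collecting terms, the NLO correction does two things to Eq. (17). It multiplies $\mathcal N_n$ by $1+\frac{\alpha_s}\pi(c_n+N_c\chi_n\ell)$. It also adds $\frac{\alpha_s}\pi\gamma\,d\,(\delta^{AB}-3\hat m^A\hat m^B)$ inside the square bracket of $\mathcal N_0$. The coefficients are

$$\boxed{\begin{aligned}c_n={}&C_F\Big[\frac{S_n-\chi_n^2}2-\frac32\chi_n-1-\frac{\pi^2}6+\delta_{n0}\Big(\frac3{2\lambda}+\frac1{2(\lambda+2)}\Big)\Big]\\&+\frac{N_c}2\Big[\chi_n^2-2S_n+1+\frac{2\pi^2}3-\delta_{n0}\Big(\frac3{2\lambda}+\frac5{2(\lambda+2)}\Big)\Big],\\ d={}&-\frac{C_F}{\lambda+2}+\frac{N_c}2\Big(\frac5{\lambda+2}-\frac1\lambda\Big).\end{aligned}} \tag{24}$$

## V. Summation of the BFKL ladder

For the nucleon we adopt the impact factor of Ref. [1], $I_N=F_1^{p+n}(t)\equiv F_1^p+F_1^n$. Two-gluon exchange with a quark at the origin gives $N_{12}=(\alpha_s^2C_F/4N_c)\ln^2(x_1^2/x_2^2)$. The valence quarks supply the factor $3F_1^{p+n}(t)$ at momentum transfer $t$.

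The logarithm squared is the dipole–dipole amplitude with one dipole at $(0,\infty)$, whose conformal expansion is known [3,16]. Thus

$$N^c_{12}=\frac{\alpha_s^2}3F_1^{p+n}(t)\,\frac4{\pi^2}\sum_{n\ \rm even}\int d\nu\,\kappa_n\,\mathcal E_n(\nu)\int d^2x_0\,x_0^{-\bar\gamma+n/2}\,\bar x_0^{-\bar\gamma-n/2}E_{n\nu}, \tag{25}$$

with $\kappa_0=\nu^2/\lambda^2$ and $\kappa_{\pm2}=(1+\nu^2)/[\lambda(\lambda+2)]$.

In the Born approximation $\mathcal E_n=1$. In the LLA $\mathcal E_n=e^{\eta\chi_n}$, where $\eta=(N_c\alpha_s/\pi)\ln(1/x)$. At fixed $t$, any unpolarized target can be written in the form (25) with suitable $\mathcal E_n=\mathcal E_{-n}$.

With $\hat r=r/|r|$, we define the non-flip, flip and longitudinal amplitudes by

$$\begin{pmatrix}V^{AB}\\V^{3B}\end{pmatrix}=\frac4x\Big(\frac{\alpha_s}\pi\Big)^2\Big(\sum e_q^2\Big)F_1^{p+n}(t)\begin{pmatrix}\delta^{AB}v+(2\hat r^A\hat r^B-\delta^{AB})v'\\ \hat r^Bv_L\end{pmatrix}. \tag{26}$$

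The integrals in Eq. (7) can now be done. Take $r$ along the first axis. Since $\hat m^1+i\hat m^2=2uR/D$ and $\hat m^3=2u^2/D-1$, every component of Eq. (17) is a sum of monomials. For these, and equally with $R$ in place of $\bar R$,

$$\int d^2R\,e^{-irR}\,\frac{u^{2\gamma+2j-l}\bar R^l}{D^{2\gamma+j}}=\frac{\pi(-i)^l(r/2)^{2\gamma-2}}{\Gamma(2\gamma+j)}\int\frac{d\beta}{2\pi i}\Big(\frac{ru}2\Big)^{2\beta}\Gamma(\gamma+j-\tfrac l2-\beta)\,\Gamma(\bar\gamma+\tfrac l2-\beta). \tag{27}$$

The integral over $x_0$ gives $\pi(r/2)^{-2\gamma}i^n\,\Gamma(\gamma+\frac n2)/\Gamma(\bar\gamma+\frac n2)$.

Let $\tau=|t|/Q^2$. The integral over $u$ gives $\frac12\tau^\beta\Gamma(\beta)\Gamma(\beta+1)$ for a transverse photon. For a longitudinal one it gives $\frac i2\tau^\beta\Gamma^2(\beta+\frac12)$, and we then shift $\beta\to\beta+\frac12$. The $\ln u$ in $\ell$ becomes a derivative of these gamma functions. For each of $v_X=v,v',v_L$ we obtain

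$$\boxed{\begin{aligned}v_X={}&\frac1{4\pi}\sum_{n=0,2}\int d\nu\,\frac{\kappa_n\mathcal E_n\sinh\pi\nu}{\nu(1+\nu^2)}\int\frac{d\beta}{2\pi i}\,\tau^{\beta-1}\,\Gamma(\gamma-\beta)\Gamma(\bar\gamma-\beta)\,\Phi_X(\beta)\\&\times\Big\{P_{Xn}\Big[1+\frac{\alpha_s}\pi\Big(c_n+N_c\chi_n\Big(\ln\frac{2\mu}{\sigma Q}+\frac12\partial_\beta\ln\Phi_X\Big)\Big)\Big]+\frac{\alpha_s}\pi\,\delta_{n0}\,d\,\tilde P_X\Big\}.\end{aligned}} \tag{28}$$

The contour runs along $0<{\rm Re}\,\beta<\frac12$, and

$$\begin{array}{c|c|c|c|c}&\Phi_X&P_{X0}&P_{X2}&\tilde P_X\\\hline v&\Gamma(\beta)\Gamma(\beta+1)&\beta^2+3\lambda+2&(\gamma-\beta)(\bar\gamma-\beta)&3\beta^2+\lambda\\ v'&\Gamma(\beta)\Gamma(\beta+1)&(\gamma-\beta)(\bar\gamma-\beta)&(1-\beta)^2-\lambda&3P_{X0}\\ v_L&\sqrt\tau\,\Gamma^2(\beta+1)&2\beta+1&2\beta-1&3P_{X0}\end{array} \tag{29}$$

At lowest order the first two rows have the form found in Refs. [5,6]. Those papers take the longitudinal photon to decouple; the third row shows that it does not.

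In the LLA we drop the $O(\alpha_s)$ terms in braces. The $\beta$ integral is then a Barnes integral, and

$$v_X=\frac\pi{4\tau}\sum_{n=0,2}\int d\nu\,\frac{\lambda\kappa_n\,e^{\eta\chi_n}\sinh\pi\nu}{\nu(1+\nu^2)\cosh^2\pi\nu}\;\hat P_{Xn}\;{}_2F_1\Big(\gamma,\bar\gamma;2;1-\frac1\tau\Big). \tag{30}$$

Here $\hat P_{Xn}$ is $P_{Xn}$ for $v$ and $v'$, and $\sqrt\tau\,\beta P_{Xn}$ for $v_L$, with $\beta\to\tau\partial_\tau$.

As a check, take $\eta=0$ and $\tau\to\infty$, and use

$$\int_0^\infty\frac{\tanh\pi\nu\;d\nu}{\nu(\nu^2+c^2)}=\frac{\psi(c+\frac12)-\psi(\frac12)}{c^2}.$$

This gives $\tau v=\frac23(1+\pi^2/3)$ and $\tau v'=1$. Per quark, these are the real-photon Born amplitudes of Ref. [4], Eq. (5.1), including their normalization.

We now turn to the region (1), where $\tau\ll1$. In the LLA form of Eq. (28), move the $\beta$ contour to the right, past the poles $\beta=\gamma+j$ and $\beta=\bar\gamma+j$ with $j=0,1$. The two families contribute equally. Then move the $\gamma$ contour to the right.

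Besides the singularity at $\gamma=1$, two poles appear before order $\tau$. One is at $\gamma=\frac32$, for $n=j=0$. The other is a principal-value pole at $\gamma=\frac12$, for $n=2$, $j=1$. Both have $\beta=\frac32$, and their sum is proportional to

$$2P_{X2}\,e^{\eta\chi_2(1/2)}-P_{X0}\,e^{\eta\chi_0(3/2)} .$$

This vanishes, because $\chi_0(\frac32)=\chi_2(\frac12)$ and $P_{X0}=2P_{X2}$ at these points in all three rows.

Only the neighborhood of $\epsilon=1-\gamma=0$ remains. Put $L=\ln(Q^2/|t|)$ and $G(\epsilon)=\Gamma(1+\epsilon)\Gamma^3(1-\epsilon)/\Gamma(1-2\epsilon)$. Up to relative corrections $O(\tau^{1-\delta})$ for any $\delta>0$,

$$v=\oint\frac{d\epsilon}{2\pi i}\,\frac{(1+\epsilon)\,G(\epsilon)}{\epsilon^3(1-\epsilon)(1+2\epsilon)}\,e^{\epsilon L+\eta\chi_0(\epsilon)}, \tag{31}$$

$$v'=\tfrac12e^{-\eta}, \tag{32}$$

$$\frac{v_L}{\sqrt\tau}=\oint\frac{d\epsilon}{2\pi i}\,\frac{G(\epsilon)}{\epsilon^3(1+2\epsilon)}\,e^{\epsilon L+\eta\chi_0(\epsilon)}-\tfrac12\big(L-\eta+\tfrac12\big)e^{-\eta}. \tag{33}$$

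Each term of the series $v=\sum_jv_j\eta^j/j!$ is now a Laurent coefficient. We use

$$\chi_0=\epsilon^{-1}+2\zeta(3)\epsilon^2+2\zeta(5)\epsilon^4+\dots,\qquad\ln G=-2\zeta(3)\epsilon^3-3\zeta(4)\epsilon^4-6\zeta(5)\epsilon^5+\dots$$

and find

$$\begin{aligned}v_0&=\tfrac12L^2+2,\qquad v_1=\tfrac16L^3+2L-2,\\ v_2&=\tfrac1{24}L^4+L^2+2(\zeta(3)-1)L+6-\tfrac{\pi^4}{30},\\ v_3&=\tfrac1{120}L^5+\tfrac13L^3+(2\zeta(3)-1)L^2+\big(6-\tfrac{\pi^4}{30}\big)L+8\zeta(3)-10 .\end{aligned} \tag{34}$$

The function $v_0$ and all powers of $L$ in $v_1$ and $v_2$ agree with Eq. (43) of Ref. [1]. We differ from Eqs. (42)–(44) of that paper in three respects.

- The constants in $v_1$ and $v_2$ are $-2$ and $6-\pi^4/30$, instead of $-2+\zeta(3)$ and $1.46$. The expansion of $\chi_0$ implies $\partial_Lv_2=v_1+2\zeta(3)$, so the $v_2$ of Ref. [1] itself requires the constant $-2$.
- The flip amplitude is proportional to $e^{-\eta}$, instead of $1+\eta+\eta^2/2$. At leading power it is carried entirely by conformal spin 2, and $\chi_2(1)=-1$.
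- The non-flip amplitude is twice as large, with prefactor $4/x$ instead of $2/x$. Our normalization is confirmed by the comparison with Ref. [4] above and by Eq. (35) below.

## VI. Comparison with inclusive scattering

We first compare Eq. (24) with Ref. [10], using the equation numbers of arXiv:1207.3844. In position space, the $\ln u$ in the trace and in $\mathcal N_2$ becomes $\frac12[\psi(2+\gamma)+\psi(3-\gamma)]$. In the $\hat m\hat m$ channel it becomes $\frac12[\psi(1+\gamma)+\psi(4-\gamma)]$. These replacements hold up to a constant absorbed in the rapidity scale.

The $N_c$ parts of $c_0$ and $d$ then reproduce Eqs. (29) and (30) of Ref. [10]. In particular, the trace gives their function $F_5$. For $n=2$ we reproduce their $F_6$ except for a term $3/(2+\lambda)$. Projecting their unintegrated Eq. (23) at $\gamma=0$ gives our value, so this term appears to be a misprint.

The $C_F$ parts differ. Reference [10] has only the constant $\frac34C_F$, which was fixed there by setting $U=1$. We have in addition $C_FX_q$. It comes from $N_{12}-N_{1\bar1}$, that is, from the recoil of the quark pair against the gluon, and this term vanishes at $U=1$.

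Collinear factorization decides between the two. In forward scattering $\hat m$ lies along the third axis. At the leading-twist point $\gamma=1$, the $C_F$ part of $d$ gives $\mathcal N^{33}/\mathcal N^{11}=\alpha_sC_F/\pi$. Since $\int_0^\infty u^3K_0^2du\big/\int_0^\infty u^3K_1^2du=\frac12$, this contributes

$$\frac{F_L}{F_T}=\frac{\alpha_sC_F}{2\pi}.$$

This is exactly the quark term of the Altarelli–Martinelli relation [17] for an $x$-independent $F_2$. Colferai, Li and Staśto [11] noticed that a $C_F$ term expected from the collinear analysis is missing from the longitudinal impact factor. Equation (24) supplies such a term for all $\gamma$.

Finally, we relate DVCS to DIS. At $t=0$, the non-flip amplitude $V$ and the transverse DIS amplitude $W$ are given by Eq. (7) with the same $\mathcal N^{AB}$, and with weights $\phi_1$ and $\phi_1^2$. At fixed $s$, wherever the moments converge,

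$$\int dQ^2\,(Q^2)^{\beta-1}V=\frac{\Gamma(2\beta+2)}{\Gamma(\beta+1)\Gamma(\beta+2)}\int dQ^2\,(Q^2)^{\beta-1}W . \tag{35}$$

The ratio is the skewness factor known for quarks at leading order [18]. Equation (15) shows that it receives no $O(\alpha_s)$ correction in the eikonal approximation, even with multiple scattering. At $\beta=1$ it equals 3, whereas the amplitudes of Ref. [1] give $3/2$.

## VII. Conclusion

The NLO impact factor of small-$x$ DVCS is the $e^+e^-\to q\bar qg$ tensor weighted with Wilson lines, Eq. (15). For single pomeron exchange it reduces to the three functions (24), which determine all helicity amplitudes at every $t/Q^2$ through Eq. (28). These results hold for any target.

The nucleon results (30)–(34) are narrower. They are exact in the LLA, but they rest on the form-factor approximation of Ref. [1].

We have not obtained the complete next-to-leading-logarithmic nucleon amplitude. That requires the functions $\mathcal E_n$ to the same accuracy, and hence an NLO initial condition and a solution of the NLO evolution equation [19] at $t\neq0$. The argument of $\alpha_s$ is set by these two ingredients and remains open. Given $\mathcal E_n$, Eq. (28) yields the amplitude with no further calculation on the photon side.
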